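\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\se}{\setminus}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Range}{Range}

\title{\bf A short proof of the linear sampling theorem for a locally rough
interface with buried obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a penetrable, locally rough interface with a sound-soft obstacle
beneath it, probed by sources and receivers on a line segment. Li, Yang and
Zhang proved a linear sampling theorem for imaging the two objects together.
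We deduce both parts of their theorem from the dense range of the near-field
operator and one weak limit. The proof involves no interior transmission
problem, no approximation theorem for incident fields and no regularization
theory, and it removes the assumption on transmission eigenvalues. In a
separate section we restore that assumption and show that the incident fields
can then be kept bounded exactly when the sampling point is in the scatterer.

\medskip\noindent
{\bf Key words.} Inverse scattering, two-layered medium, buried obstacles,
linear sampling method, weak compactness

\smallskip\noindent
{\bf AMS subject classifications.} 35R30, 35J05, 78A46
\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the justification of the linear sampling method (LSM) for
two homogeneous media that meet along a locally perturbed line, the lower one
containing a sound-soft obstacle. In the direct problem the geometry is given
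and the field of a time-harmonic point source is sought. In the inverse problem
such fields are recorded on a segment in the upper medium, and both the
interface and the obstacle are sought. This is a basic model for locating an
object under uneven ground or an uneven seabed.

Well-posedness of the direct problem and uniqueness for the inverse problem were
proved by Yang, Li and Zhang \cite{YLZ}. The LSM of Colton and Kirsch
\cite{CK96} was adapted to a locally rough interface in \cite{LYZ1}, and to an
interface together with a buried obstacle in \cite{LYZ}. A reverse time
migration method for the latter configuration was given in \cite{LWY}. The main
result of \cite{LYZ}, Theorem 4.3 there, has the two-part form familiar from
Cakoni and Colton \cite{CC}. It provides approximate solutions of the near-field
equation that blow up when an interior sampling point tends to the boundary,
and, at any other sampling point, when a discrepancy parameter tends to zero.

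The only proof of this theorem that we know is the original one, which treats
the two parts by different means. For interior points it solves interior
transmission problems, approximates their solutions by incident fields, and
estimates these solutions near the boundary with the aid of a reflected source
and an auxiliary impedance problem. For exterior points it combines injectivity
and a range test for a solution operator with Tikhonov regularization, Picard's
theorem and the discrepancy principle. The interior transmission problem is also
the route taken for related penetrable scatterers in \cite{LYZ1,MSY}.

In this paper we show that all of these steps can be omitted. Since the
near-field operator has dense range, approximate solutions exist at every
sampling point, interior or not. If the sampling point is then allowed to move
in the usual weak compactness argument, a single lemma gives both kinds of
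blow-up. The singularity of the Green function is examined only after passing to
the limit, so no uniform estimate near the boundary is needed. The resulting
theorem holds also at transmission eigenvalues, and for every mode of approach
to every boundary point, including the cusps where the interface leaves the
line.

The individual tools are known. Symmetric factorizations such as
\eqref{fact} below come from Kirsch's factorization method \cite{KG}; see
\cite{KL} for a medium combined with an obstacle, and \cite{LYZ1} for a
Lippmann--Schwinger factorization for an interface alone. The weak compactness
argument at a fixed exterior point is standard \cite{AH,CCH}. The continuation
arguments in Lemmas \ref{uc} and \ref{dense} are those used in \cite{LYZ}, and
they are given here in full. Our contribution is the observation that these
tools suffice. No result of \cite{LYZ} is assumed.

The paper is arranged as follows. Section \ref{sec2} fixes the notation and
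states the facts quoted from direct scattering theory. Section \ref{sec3}
factorizes the near-field operator, and Section \ref{sec4} completes the proof.
Section \ref{sec5}, on which that proof does not depend, recovers a property of
the densities constructed in \cite{LYZ} that is not stated in their theorem.
Section \ref{sec6} concludes.

\section{Preliminaries}\label{sec2}

In this section we describe the geometry and list the results that are quoted.
Let $f$ be a compactly supported Lipschitz function on $\R$. Let $\G$ be its
graph, $\Om_1$ and $\Om_2$ the regions above and below $\G$,
$\G_0:=\{x_2=0\}$ and $\R^2_\pm:=\{\pm x_2>0\}$. The local perturbations are
\[
B_1:=\R^2_+\cap\Om_2,\qquad B_2:=\R^2_-\cap\Om_1,\qquad B:=B_1\cup B_2;
\]
they may have any number of components. The obstacle $D$ is a nonempty bounded
open set of class $C^{2,\alpha}$ such that $\ov D\subset\Om_2\cap\R^2_-$ and
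$\R^2\se\ov D$ is connected. Sources and receivers lie on
$\G_{b,a}:=\{|x_1|\le a,\ x_2=b\}$, where $a>0$ and $b>\max f$. This is the
configuration with which \cite{LYZ} works. We write
\[
Q:=B\cup D,\qquad E:=\R^2\se\ov Q .
\]
The set $E$ is connected, because its upper and lower parts are joined across
the flat ends of $\G$. Moreover,
\begin{equation}\label{sector}
\text{every $z\notin Q$ is the vertex of a small open sector contained in $E$.}
\end{equation}
Indeed, if $z\in\pa D$ we take a sector about the outward normal. Otherwise
$z_2\ge\max\{f(z_1),0\}$ or $z_2\le\min\{f(z_1),0\}$, and since $f$ is Lipschitz
we can take a narrow sector pointing upward or downward, respectively.

Let $\kappa_1\ne\kappa_2$ be positive. Put $\kappa:=\kappa_j$ in $\Om_j$, and
$\kappa_0:=\kappa_1$ in $\R^2_+$, $\kappa_0:=\kappa_2$ in $\R^2_-$. The contrast
\[
m:=\kappa_0^2-\kappa^2
\]
equals $\eta:=\kappa_1^2-\kappa_2^2$ in $B_1$, equals $-\eta$ in $B_2$, and
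vanishes almost everywhere else. A field $v$ is \emph{radiating} if
$\sqrt r\,(\pa_rv-{\rm i}\kappa_0v)\to0$ uniformly as $r=|x|\to\infty$.
Throughout the paper we assume that
\begin{equation}\label{dir}
\text{$\kappa_2^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $D$.}
\end{equation}

Let $G_0(\cdot,y)$ be the radiating solution of
$(\Delta+\kappa_0^2)G_0(\cdot,y)=-\delta_y$ in $\R^2$, and let
$\Phi_k(x,y):=\frac{\rm i}{4}H_0^{(1)}(k|x-y|)$. We use four standard facts.

\begin{itemize}
\item[(F1)] \emph{The flat background} (see \cite{Li,LYZZ} for $G_0$).
The kernel $G_0$ is symmetric, and $G_0-\Phi_{\kappa_2}$ is smooth in
$\R^2_-\times\R^2_-$. For a compactly supported $\mu\in H^{-1}(\R^2)$, the
potential $V\mu:=\int G_0(\cdot,y)\mu(y)\,{\rm d}y$ is the unique radiating
solution of $(\Delta+\kappa_0^2)v=-\mu$. By elliptic regularity, $V$ is
continuous from $H^{-1}$ to $H^1_{\rm loc}$ and from $L^2$ to $H^2_{\rm loc}$
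on sources supported in a fixed compact set, and
\begin{equation}\label{log}
G_0(\cdot,z)+\frac1{2\pi}\ln|\cdot-z|\in H^2_{\rm loc}(\R^2)
\qquad\text{for all }z\in\R^2 .
\end{equation}

\item[(F2)] \emph{Uniqueness for the direct problem}
\cite[Theorem 3.1]{YLZ}. A radiating solution of $(\Delta+\kappa^2)v=0$ in
$\R^2\se\ov D$ that is $H^1$ on bounded subsets and vanishes on $\pa D$ is zero.

\item[(F3)] \emph{The single-layer operator} \cite[Chapter 7]{McL}. The
operator $H^{-1/2}(\pa D)\to H^{1/2}(\pa D)$ with kernel $\Phi_{\kappa_2}$ is
Fredholm of index zero.

\item[(F4)] \emph{Unique continuation} \cite[Section 17.2]{Hor}. Let $q$ be
bounded. An $H^1_{\rm loc}$ solution of $\Delta v+qv=0$ in a connected open set
that vanishes in a nonempty open subset is zero.
\end{itemize}

All dual pairings are bilinear, ${}^\top$ denotes the corresponding transpose,
and a norm without subscript is that of $L^2(\G_{b,a})$. We work in the mutually
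dual Hilbert spaces
\[
Z:=L^2(B)\times H^{1/2}(\pa D),\qquad Z':=L^2(B)\times H^{-1/2}(\pa D).
\]
For a field $v$ we put $\gamma v:=(v|_B,v|_{\pa D})\in Z$. We identify
$\mu=(\varphi,\psi)\in Z'$ with the source
$\varphi+\psi\delta_{\pa D}\in H^{-1}(\R^2)$, which is supported in
$\ov B\cup\pa D$.

\section{Mathematical formulation}\label{sec3}

In this section we define the near-field operator and factorize it. Let
$u(\cdot,y)$ be the total field of a point source at $y\in\G_{b,a}$, that is,
the radiating solution of $(\Delta+\kappa^2)u=-\delta_y$ in $\R^2\se\ov D$ with
$u=0$ on $\pa D$. Equivalently, $v=u(\cdot,y)-G_0(\cdot,y)$ is the radiating
solution of
\begin{equation}\label{bvp}
(\Delta+\kappa^2)v=mp\quad\text{in }\R^2\se\ov D,\qquad
v=-p\quad\text{on }\pa D,
\end{equation}
with $p=G_0(\cdot,y)$. The near-field operator on $L^2(\G_{b,a})$ is
\[
(Ng)(x):=\int_{\G_{b,a}}\big(u(x,y)-G_0(x,y)\big)g(y)\,{\rm d}s(y),
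\]
and the near-field equation at a sampling point $z\in\R^2$ is
\[
Ng=G_z,\qquad G_z:=G_0(\cdot,z)|_{\G_{b,a}}\in L^2(\G_{b,a}).
\]
A density $g$ generates the incident field $p_g:=V(g\delta_{\G_{b,a}})$. Define
bounded operators $A,H:L^2(\G_{b,a})\to Z$ by
\[
Ag:=\gamma p_g,\qquad Hg:=(mp_g|_B,\,-p_g|_{\pa D}).
\]
Thus $H$ is the incidence operator of \cite{LYZ}. There it is measured in a
space $X\times Y$, whose norm is that of $Z$ augmented by the $L^2(B)$ norm of
the Laplacian of the first component. Since $|m|=|\eta|$ and
$\Delta p_g=-\kappa_0^2p_g$ in $B$, there are constants $c,C,C'>0$ with
\begin{equation}\label{norms}
c\|Ag\|_Z\le\|Hg\|_{X\times Y}\le C\|Ag\|_Z\le C'\|g\| .
\end{equation}
By the symmetry of $G_0$,
\begin{equation}\label{transpose}
A^\top\mu=(V\mu)|_{\G_{b,a}}\qquad\text{for }\mu\in Z'.
\end{equation}
Finally, define $T:Z'\to Z$ by
\[
T\mu:=\gamma V\mu+(\varphi/m,\,0),\qquad \mu=(\varphi,\psi).
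\]

\begin{lemma}\label{factor}
The operator $T$ is an isomorphism, and
\begin{equation}\label{fact}
N=-A^\top T^{-1}A=N^\top .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $T\mu=-\gamma p$ and put $v:=V\mu$. Then $v=-p$ on $\pa D$ and
$\varphi=-m(v+p)$ in $B$. Hence $(\Delta+\kappa^2)v=-\varphi-mv=mp$ outside
$\ov D$, so $v$ is the radiating solution of \eqref{bvp}.

If $p=0$, then $v=0$ outside $D$ by (F2) and in $D$ by \eqref{dir}. Thus
$\mu=-(\Delta+\kappa_0^2)v=0$, and $T$ is injective. By (F1) and Rellich's
embedding theorem in a large disk, $T$ is a compact perturbation of
$(\varphi,\psi)\mapsto(\varphi/m,S\psi)$, where $S$ is the operator in (F3). So
$T$ is Fredholm of index zero, and therefore an isomorphism.

Taking $p=G_0(\cdot,y)$ gives
$u(\cdot,y)-G_0(\cdot,y)=-VT^{-1}\gamma G_0(\cdot,y)$. Integration against
$g(y)$ and \eqref{transpose} yield the first equality in \eqref{fact}. The
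second holds because $G_0$, and hence $T$, is symmetric.
\end{proof}

We close the section with the way in which the data determine a field in $E$.

\begin{lemma}\label{uc}
Let $z\in\R^2$ with $z_2<b$, and let $v$ be a radiating solution of
$(\Delta+\kappa_0^2)v=0$ in $E\se\{z\}$. If $v=0$ on $\G_{b,a}$, then $v=0$ in
$E\se\{z\}$. In particular, $A^\top\mu=0$ implies $V\mu=0$ in $E$.
\end{lemma}

\begin{proof}
The function $v$ is analytic near the line $x_2=b$, so it vanishes on that
line. The odd extension of $v|_{\{x_2>b\}}$ across the line is an entire
solution of the Helmholtz equation with wavenumber $\kappa_1$ satisfying the
Sommerfeld condition. It is therefore zero \cite[Chapter 2]{CK13}. Now apply
(F4) in the connected set $E\se\{z\}$. For the last assertion take $z\in D$ and
use \eqref{transpose}.
\end{proof}

\section{The linear sampling method}\label{sec4}

The sampling theorem follows from two lemmas. The first supplies approximate
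solutions of the near-field equation, and the second forces them to blow up.

\begin{lemma}\label{dense}
$\Range(N)$ is dense in $L^2(\G_{b,a})$.
\end{lemma}

\begin{proof}
Since $N=N^\top$, it is enough to prove that $N$ is injective. Let $Ng=0$ and
$\mu:=-T^{-1}Ag$. Then $A^\top\mu=0$, so $V\mu=0$ in $E$ by Lemma \ref{uc}.
Hence $p_g=-V\mu=0$ on $\pa D$. It follows that $p_g=0$ in $D$ by \eqref{dir},
and in $\R^2\se\G_{b,a}$ by (F4). As $p_g\in H^1_{\rm loc}(\R^2)$, we obtain
$g\delta_{\G_{b,a}}=-(\Delta+\kappa_0^2)p_g=0$.
\end{proof}

\begin{lemma}\label{blow}
Let $z^{(n)}\to z$, where $z\notin Q$ and $z_2<b$. If
$\|Ng_n-G_{z^{(n)}}\|\to0$, then $\|Hg_n\|_{X\times Y}\to\infty$ and
$\|g_n\|\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{norms} it suffices to show that $\|Ag_n\|_Z\to\infty$. If not, a
subsequence of $\mu_n:=-T^{-1}Ag_n$ converges weakly to some $\mu\in Z'$. Since
$G_0$ is continuous off the diagonal, $A^\top\mu_n=Ng_n\to G_z$. Thus
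$A^\top\mu=G_z$, and Lemma \ref{uc} gives
\[
V\mu=G_0(\cdot,z)\qquad\text{in }E\se\{z\}.
\]
On the sector \eqref{sector}, the gradient of the left side is square integrable
by (F1). By \eqref{log}, the gradient of the right side is not. This is a
contradiction.
\end{proof}

We can now prove \cite[Theorem 4.3]{LYZ}, without its hypothesis that
$\kappa_1^2$ is not a transmission eigenvalue of $B_1$ or $B_2$.

\begin{theorem}\label{main}
Assume \eqref{dir}, and let $\vep>0$.

$(1)$ There are densities $g_{z,\vep}\in L^2(\G_{b,a})$,
$z\in B_1\cup B_2\cup D$, with
\[
\|Ng_{z,\vep}-G_z\|<\vep,
\]
for which $\|g_{z,\vep}\|\to\infty$ and $\|Hg_{z,\vep}\|_{X\times Y}\to\infty$
as $\dist(z,\pa Q)\to0$. In particular, this happens as $z$ approaches
$(\G\se\G_0)\cup\pa D$.

$(2)$ For each $z\notin B_1\cup B_2\cup D$ there are densities
$g^\delta_{z,\vep}\in L^2(\G_{b,a})$, $\delta>0$, with
\[
\|Ng^\delta_{z,\vep}-G_z\|<\vep+\delta,
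\]
for which $\|g^\delta_{z,\vep}\|\to\infty$ and
$\|Hg^\delta_{z,\vep}\|_{X\times Y}\to\infty$ as $\delta\to0$.
\end{theorem}

\begin{proof}
(1) By Lemma \ref{dense}, choose any $g_{z,\vep}$ with
\[
\|Ng_{z,\vep}-G_z\|<\min\{\vep,\dist(z,\pa Q)\}.
\]
Every sequence in $Q$ whose distance from $\pa Q$ tends to zero has a
subsequence converging to a point of $\pa Q$. That point lies outside $Q$ and
below the line $x_2=b$. By Lemma \ref{blow}, neither norm can stay bounded along
such a sequence.

(2) If $z_2<b$, choose any $g^\delta_{z,\vep}$ with
$\|Ng^\delta_{z,\vep}-G_z\|<\delta$ and apply Lemma \ref{blow} with
$z^{(n)}=z$.

There remain the points on or above the measurement line. The case just treated,
at any one point, provides a sequence $e_n$ and a number $M>0$ with
$\|Ne_n\|\le M$ and $\|He_n\|_{X\times Y}\to\infty$. Choose $g$ with
$\|Ng-G_z\|<\vep$ and put $g^\delta_{z,\vep}:=g+\delta e_n/M$, with $n$ so large
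that $\|Hg^\delta_{z,\vep}\|_{X\times Y}>1/\delta$. The residual is less than
$\vep+\delta$, and \eqref{norms} completes the proof.
\end{proof}

\section{Incident fields at interior sampling points}\label{sec5}

The proof of the sampling theorem is complete. The densities constructed in
\cite{LYZ} have a further property, which the theorem does not state: for fixed
$z\in Q$, the fields $Hg_{z,\vep}$ converge as $\vep\to0$. In this section we
derive that property from \eqref{fact} as well. It is only here that
transmission eigenvalues enter.

As in \cite{LYZ}, $\kappa_1^2$ is a \emph{transmission eigenvalue} of $B_j$ if
there are $v_1,v_2\in L^2(B_j)$, not both zero, with
$(\Delta+\kappa_i^2)v_i=0$ for $i=1,2$ and $v_2-v_1\in H_0^2(B_j)$. We use the
fourth-order formulation that goes back to Rynne and Sleeman \cite{RS}. Since
$B$ may have cusps, we first check that $H_0^2(B)$, the closure of
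$C_c^\infty(B)$ in $H^2$, has its usual description.

\begin{lemma}\label{cusp}
If $w\in H^2(\R^2)$ vanishes almost everywhere outside $B$, then
$w\in H_0^2(B)$.
\end{lemma}

\begin{proof}
For $0<t<1$ let $S_t:=\{x\in B:\min(|x_2|,|x_2-f(x_1)|)<t\}$. On almost every
vertical line, $w$ and $\nabla w$ are of class $H^1$ and vanish outside $B$,
hence at $x_2=0$ and $x_2=f(x_1)$. Poincar\'e's inequality on vertical segments
gives
\[
\|w\|_{L^2(S_t)}\le 2t\|\nabla w\|_{L^2(S_t)}\le 4t^2\|\nabla^2w\|_{L^2(S_t)}.
\]
Since $f$ is Lipschitz, $B\se S_t$ has distance at least $ct$ from
$\pa B\subset\G\cup\G_0$. By mollification there is $\theta_t\in C_c^\infty(B)$
that equals $1$ near $B\se S_t$ and satisfies $|\nabla^k\theta_t|\le Ct^{-k}$
for $k=0,1,2$. Then
$\|w-\theta_tw\|_{H^2(B)}\le C\|\nabla^2w\|_{L^2(S_t)}\to0$ as $t\to0$.
\end{proof}

\begin{theorem}\label{inside}
Assume \eqref{dir} and that $\kappa_1^2$ is a transmission eigenvalue of neither
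$B_1$ nor $B_2$. A point $z$ with $z_2<b$ belongs to $Q$ if and only if there is
a sequence $g_n$ such that $Ng_n\to G_z$ and $Hg_n$ converges in $X\times Y$.
\end{theorem}

\begin{proof}
If such a sequence exists, then $z\in Q$ by Lemma \ref{blow}. Conversely, let
$z\in Q$. It is enough to find $\mu\in Z'$ with
\begin{equation}\label{goal}
A^\top\mu=G_z,\qquad \langle k,T\mu\rangle=0\quad\text{for all }k\in\ker A^\top.
\end{equation}
Indeed, $T\mu$ then lies in the closure of $\Range(A)$. If $Ag_n\to-T\mu$, then
$Hg_n$ converges by \eqref{norms}, and $Ng_n\to G_z$ by \eqref{fact}.

We have $|p_g(z)|\le C_z\|Ag\|_Z$. For $z\in B$ this is an interior estimate,
and for $z\in D$ it follows from the well-posedness of the Dirichlet problem
under \eqref{dir}. By the Hahn--Banach theorem there is $\mu_z\in Z'$ with
$\langle\mu_z,Ag\rangle=p_g(z)$ for all $g$, that is, $A^\top\mu_z=G_z$.

Next we claim that
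\[
\ker A^\top=\{k_w:w\in H_0^2(B)\},\qquad k_w:=\big((\Delta+\kappa_0^2)w,\,0\big).
\]
If $w\in H_0^2(B)$ is extended by zero, then $Vk_w=-w$ by (F1), so
$A^\top k_w=0$. If $A^\top k=0$, then $w:=-Vk$ vanishes in $E$ by Lemma
\ref{uc}, and hence in $D$ by \eqref{dir}. So $k$ has no component on $\pa D$,
and $w\in H^2(\R^2)$ by (F1). Lemma \ref{cusp} gives $w\in H_0^2(B)$, and
$k=k_w$.

Consequently $\mu=\mu_z+k_w$ satisfies \eqref{goal} provided that
$w\in H_0^2(B)$ solves
\begin{equation}\label{fourth}
\langle k_{w'},Tk_w\rangle
=\int_B\frac1m\,(\Delta+\kappa^2)w\,(\Delta+\kappa_0^2)w'\,{\rm d}x
=-\langle k_{w'},T\mu_z\rangle\qquad\text{for all }w'\in H_0^2(B).
\end{equation}
The principal part $\int_Bm^{-1}\Delta w\,\Delta w'\,{\rm d}x$ defines an
isomorphism of $H_0^2(B)=H_0^2(B_1)\oplus H_0^2(B_2)$ onto its dual, since
$\|\Delta w\|_{L^2}$ is an equivalent norm and $m$ is a nonzero constant on each
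$B_j$. The other terms are compact. By the Fredholm alternative, it remains to
show that a solution $w$ of the homogeneous form of \eqref{fourth} is zero. Such
a solution satisfies $(\Delta+\kappa_1^2)(\Delta+\kappa_2^2)w=0$ in each $B_j$.
Then $v_1:=(\Delta+\kappa_2^2)w$ and $v_2:=(\Delta+\kappa_1^2)w$ satisfy
$(\Delta+\kappa_i^2)v_i=0$ and $v_2-v_1=\eta w\in H_0^2(B_j)$. By hypothesis
$v_1=v_2=0$, so $w=0$.
\end{proof}

\begin{remark}
For $z\in Q$ let $h_z$ be a limit of $Hg_n$ as in Theorem \ref{inside}. Taking
$g_{z,\vep}:=g_n$ with $n$ large, we meet the requirement in the proof of
Theorem \ref{main}(1) and also $\|Hg_{z,\vep}-h_z\|_{X\times Y}<\vep$. So one
family both blows up at $\pa Q$ and has convergent incident fields as
$\vep\to0$. It also follows that $\|h_z\|_{X\times Y}\to\infty$ as
$\dist(z,\pa Q)\to0$, which is the purpose of the boundary estimates in
\cite[Lemma 3.4]{LYZ}.
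\end{remark}

\begin{remark}
The presence of an obstacle was essential only in Lemma \ref{dense}, which the
proof of Theorem \ref{inside} does not use. Suppose that $D=\emptyset\ne B$ and
that transmission eigenvalues are excluded. If $g$ annihilates $\Range(N)$, then
Theorem \ref{inside} gives $p_g(z)=\int_{\G_{b,a}}G_zg\,{\rm d}s=0$ for
$z\in B$, and $g=0$ follows as in Lemma \ref{dense}. Hence, under the hypotheses
of \cite{LYZ}, Theorem \ref{main} also holds without an obstacle.
\end{remark}

\section{Conclusions}\label{sec6}

We have derived the sampling theorem of \cite{LYZ} from the dense range of $N$
and one weak compactness lemma, with no condition on transmission eigenvalues.
Below the measurement line, the blow-up occurs for every family of densities
whose residuals tend to zero. Transmission eigenvalues had to be excluded only
for the additional property in Theorem \ref{inside} and for the case without an
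obstacle. Like the original theorem, these results do not say that Tikhonov
regularization selects bounded incident fields at interior points. For that
question in other settings, see \cite{AL,AH}.

\end{document}
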